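\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf On Soliton Resolution\medskip\\
in Discrete Schr\"odinger Equation\medskip\\
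Coupled to Nonlinear Oscillator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove soliton resolution for all initial states in $l^2(\Z)$ for the 1D discrete
Schr\"odinger equation coupled to a $U(1)$-invariant oscillator: every solution converges in
the global norm to the sum of one solitary wave, possibly zero, and a free wave. The admissible
forces include $\pm|\psi|^{p-1}\psi$ with $1<p\le p_0$, where $p_0>1$ is an absolute constant, and
the cubic force $(a_0+|\psi|^2)\psi$ with $a_0>8/3$. For an arbitrary nonlinear polynomial force,
the resolution holds for every solution whose amplitude at the oscillator does not end up below a
fixed level. Some restriction is necessary: global attraction to solitary waves fails for the
cubic force with any $a_0<0$, and for all powers $p>3+2\sqrt3$. The proofs combine retarded and
advanced Duhamel representations with a majorant whose time scale is set by the solution.
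\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the long-time behavior of arbitrary finite energy solutions to
\begin{equation}\label{S}
 i\dot\psi(x,t)=-\Delta_L\psi(x,t)-\delta(x)F(\psi(0,t)),\qquad x\in\Z,
\end{equation}
where $\Delta_L\psi(x)=\psi(x+1)-2\psi(x)+\psi(x-1)$ and $\delta(x)=\delta_{0x}$. Throughout,
\begin{equation}\label{F}
 F(\psi)=a(|\psi|^2)\psi,\qquad a\in C[0,\infty)\cap C^1(0,\infty),
\end{equation}
where $a$ is real and $ya'(y)$ is bounded near $y=0$. Then $F$ is locally Lipschitz and the norm
$\|\psi\|=\|\psi\|_{l^2}$ is conserved. Hence each initial state in $l^2=l^2(\Z)$ determines a
unique solution $\psi\in C^1(\R,l^2)$.

The equation has solitary waves $e^{i\omega t}\psi_\rho(x)$, which we label by their amplitude
$\rho=\psi_\rho(0)$. Our subject is the asymptotics
\begin{equation}\label{as-i}
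 \psi(\cdot,t)\sim e^{i\theta_\pm(t)}\psi_{\rho_\pm}+W(t)\Phi_\pm,\qquad t\to\pm\infty,
\end{equation}
where $W(t)=e^{it\Delta_L}$. Kopylova \cite{K}, following \cite{BP,BKKS}, obtained (\ref{as-i})
for initial states which are close, in a weighted norm, to a solitary wave satisfying a spectral
condition. Behind that result stands the conjecture that, for a generic $U(1)$-invariant equation,
the solitary waves attract \emph{all} finite energy solutions; see \cite{KK20}.

We prove (\ref{as-i}) in the norm of $l^2$, for all solutions, when the function
\begin{equation}\label{kappa}
 \ka(y)=\frac{y\,a'(y)}{a(y)\sqrt{a(y)^2+4}}
\end{equation}
lies between $0$ and an absolute constant $\ve_0$. The coupling $a$ may run through all values
from $0$ to $\infty$. We also prove it for all concave increasing $a$ with $a(0)>8/3$, and, at
large amplitudes, for all nonconstant polynomials $a$. On the other hand, the attraction fails as
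soon as $\ka\le-1$ at one point. Thus, within the class (\ref{S}), the conjecture is false for an
open set of forces.

Global attraction to solitary waves, in local seminorms, was proved by A.~I.~Komech and
A.~A.~Komech \cite{KK07} for the Klein--Gordon field coupled to an oscillator. It was extended to
its space-time discretization \cite{C} and to the Dirac field \cite{KoK}. These proofs apply the
Titchmarsh convolution theorem to trajectories with time spectrum in a bounded spectral gap. For
(\ref{S}) the complement of the continuous spectrum consists of two half-lines, and that argument
does not apply. For discrete Schr\"odinger equations with a potential, small solutions were
described in \cite{CT,KPS,M}. On the line, small solutions with a delta potential were treated in
\cite{CM}, and large data scattering for the defocusing cubic point nonlinearity in \cite{HKV}.
Self-trapping in (\ref{S}) was studied in \cite{DKR,YMKK}. We know of no earlier proof of
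(\ref{as-i}) for all solutions of a nonlinear equation (\ref{S}). The mechanism of our
counterexamples, harmonics which jump over a bounded band, is known for other lattice
equations \cite{JA,Cu,M}.

Let us state the scope of the results. The initial state need not be small, localized, or close to
a solitary wave, and the constants in the hypotheses do not depend on it. However, $\ve_0$ is
small and we do not compute it. We obtain no rate of convergence. The pure cubic force
$|\psi|^2\psi$ is settled only at large amplitudes; the rest of that case remains open.

The strategy is as follows. We subtract a modulated solitary wave and regard the remainder as a
solution of the \emph{free Dirichlet} problem on the half-line. The source is then bounded linearly
by the remainder, however large the latter is. For strong coupling this gives a contraction. The
first difficulty is that the amplitude may return infinitely often to a region where nothing is
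assumed about $F$. Each visit leaves a tail $t^{-1/2}$, which just fails to be square integrable.
We overcome this by using the retarded and the advanced representations together. The second
difficulty is weak coupling. There the frequency approaches the continuous spectrum and the
relaxation time $a^{-2}$ is unbounded. We construct a slowly varying majorant of the amplitude
together with its own time scale, and freeze the equation separately at each instant. This gives
an $L^2$ estimate which is uniform over all scales. We also use Kato smoothing \cite{Ka} and, when
the amplitude tends to zero, the double Duhamel argument as in \cite{T}.

In \S\ref{swsec} we state the theorems. The Dirichlet evolution is studied in \S\ref{linsec}, and
the modulation equations in \S\ref{modsec}. Strong coupling is treated in \S\ref{strsec}, and
bounded coupling in \S\ref{trsec} and \S\ref{prsec}. The asymptotics (\ref{as-i}) is completed in
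\S\ref{assec}, and the counterexamples are constructed in \S\ref{twosec}. The Appendix contains
the kernel estimates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solitary waves and statement of the main theorems}\label{swsec}

For real $v\ne0$ define $\lam=\lam(v)\in(-1,1)$ and $\nu=\nu(v)$ by
\begin{equation}\label{lam}
 \lam^{-1}-\lam=v,\qquad \nu=\lam^{-1}+\lam=\sgn v\,\sqrt{v^2+4}.
\end{equation}
Then $\nu=2\lam+v$, $|\lam v|<1$ and $d\lam/dv=-\lam/\nu$. Up to a constant phase, the nonzero
solitary waves are $e^{i\omega_\rho t}\psi_\rho$, where $\rho>0$, $v=a(\rho^2)\neq0$ and
\[
 \psi_\rho(x)=\rho\,\lam(v)^{|x|},\qquad \omega_\rho=\nu(v)-2
\]
(cf.\ \cite[\S2]{K}). For $\rho=0$ we set $\psi_\rho=0$. The mass
$\mu(\rho)=\|\psi_\rho\|^2=\rho^2\nu/v$ satisfies
\begin{equation}\label{mass}
 \frac{\rho\mu'(\rho)}{2\mu(\rho)}=1-\frac{4\ka(\rho^2)}{|\nu|}>0
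 \qquad\text{if }\ |\ka(\rho^2)|<\frac12 .
\end{equation}
We also note that
\begin{equation}\label{arsinh}
 y\,\frac{d}{dy}\arsinh\frac{2}{|a(y)|}=-2\ka(y).
\end{equation}

Since $\overline{\psi}(x,-t)$ solves (\ref{S}) together with $\psi(x,t)$, we consider only
$t\to+\infty$.

\begin{defin}
A solution \emph{resolves} if there exist $\rho\ge0$, $\Phi_+\in l^2$ and a real function
$\theta(t)$ such that
\[
 \|\psi(\cdot,t)-e^{i\theta(t)}\psi_\rho-W(t)\Phi_+\|\to0,\qquad t\to+\infty,
\]
and, if $\rho>0$, also $\dot\theta(t)\to\omega_\rho$.
\end{defin}

Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $\ve_0>0$ such that every solution $\psi\in C(\R,l^2)$ of (\ref{S})
resolves, provided that one of the following conditions holds:

(A) $a(y)\neq0$ and $0\le\ka(y)\le\ve_0$ for all $y>0$;

(B) $|a|$ is concave and nondecreasing, and $|a(0)|>8/3$.
\end{theorem}

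Condition (A) holds for $F=\gamma|\psi|^{p-1}\psi$ with any real $\gamma\ne0$ and
$1<p\le p_0:=1+4\ve_0$. Condition (B) holds for the cubic force $a(y)=a_0+\gamma y$ and for the
saturable force $a(y)=a_0+\gamma y/(1+y)$, with $a_0>8/3$ and any $\gamma>0$.

The next theorem restricts the force only in a window of amplitudes.

\begin{theorem}\label{window}
There is an absolute constant $\ve_1>0$ with the following property. Let $\psi\in C(\R,l^2)$ solve
(\ref{S}), and let $\rho=\limsup_{t\to+\infty}|\psi(0,t)|>0$. If
\begin{equation}\label{strong}
 |a(y)|\ge1/\ve_1,\qquad|\ka(y)|\le\ve_1
\end{equation}
for $\ve_1\rho\le\sqrt y\le2\rho$, then $\psi$ resolves.
\end{theorem}

For polynomials and powers, $|a(y)|\to\infty$ and $\ka(y)\to0$ as $y\to\infty$. This gives:

\begin{cor}
Let $a$ be a nonconstant polynomial, or let $F=\pm|\psi|^{p-1}\psi$ with $p>1$. There is
$R_F<\infty$, depending only on $F$, such that every solution in $l^2$ with
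$\limsup_{t\to+\infty}|\psi(0,t)|>R_F$ resolves.
\end{cor}

The restrictions on the force and on the amplitude cannot be removed.

\begin{theorem}\label{counter}
Suppose that either

(i) $a(y)\ne0$ and $\ka(y)\le-1$ for some $y>0$, or

(ii) $F=\pm|\psi|^{p-1}\psi$ with $p>3+2\sqrt3$.

\noindent Then (\ref{S}) has exponentially localized solutions for which $|\psi(0,t)|$ is periodic
and nonconstant. They do not approach the set of solitary waves, even in local seminorms.
\end{theorem}

By (\ref{arsinh}), condition (i) holds whenever $a$ vanishes at some $y_0>0$ but not identically on
$(0,y_0)$. Examples are $a(y)=a_0+y$ with any $a_0<0$, and the Ginzburg--Landau force
$(1-|\psi|^2)\psi$. We will also see that $\ve_0$ in (A) cannot be replaced by $1/2$
(Remark \ref{half}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear evolution on the half-line}\label{linsec}

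Put $D=-i\pa_t$ and $H=\Delta_L+2$. The function $\phi=e^{2it}\psi$ solves
$D\phi=H\phi+\delta(x)F(\phi(0,t))$. The substitution $\phi\mapsto(-1)^x\overline\phi$ replaces $a$
by $-a$ and leaves $\ka$ unchanged, so we may choose the sign of $a$.

The odd part of $\phi$ is a free wave. Let $u=(u_n)_{n\ge1}$ be the restriction of the even part to
$\N=\{1,2,\dots\}$, and set
\[
 z(t)=\phi(0,t),\qquad r(t)=|z(t)|,\qquad V(t)=a(r(t)^2).
\]
Then $r^2+2\|u\|^2$ is conserved, and
\begin{equation}\label{sys}
 Dz=2u_1+Vz,\qquad Du_n=(H_Du)_n+z\,\delta_{n1},
\end{equation}
where $H_D$ is $H$ on $l^2(\N)$ with the Dirichlet condition at $0$. Let $U(t)=e^{itH_D}$.

\begin{lemma}\label{red}
Suppose that $r(t)\to\rho$ and $u(t)=e^{i\arg z(t)}\psi_\rho+U(t)\Phi+o(1)$ in $l^2(\N)$. Then
$\psi$ resolves.
\end{lemma}
\begin{proof}
Extend $\Phi$ to $\Z$ as an odd function. The even extension of $U(t)\Phi$ is
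$\sgn(x)e^{itH}\Phi=e^{itH}\Phi'+o(1)$, where the Fourier transform of $\Phi'$ is that of $\Phi$
times the sign of the group velocity. Indeed, this follows by nonstationary phase if the Fourier
transform is smooth and vanishes near $0$ and $\pi$, and then by density. If $\rho>0$, then
$u_1/z\to\lam(a(\rho^2))$, and (\ref{sys}) gives $\pa_t\arg z\to\omega_\rho+2$.
\end{proof}

We write $\langle t\rangle=1+|t|$ and $\hat f(\xi)=\int_0^\infty e^{-i\xi t}f(t)\,dt$ for
$\operatorname{Im}\xi<0$. The inverse transform of a symbol $P(\xi)$ is denoted by $\check P$ or
$P^\vee$; it is supported in $t\ge0$. For $\xi\in\C\setminus[-2,2]$ define $\Lam$ and $m$ by
\[
 \Lam+\Lam^{-1}=\xi,\quad|\Lam|<1,\qquad m=\Lam^{-1}-\Lam=\xi-2\Lam=\sqrt{\xi^2-4}.
\]

\begin{lemma}
For $n,j\ge1$ and $\Phi\in l^2(\N)$,
\begin{equation}\label{U}
 \int_\R|(U(t)\Phi)_n|^2dt\le2n\|\Phi\|^2,\qquad
 |U_{nj}(t)|\le Cn^2j^2\langle t\rangle^{-3/2},\qquad i\hat U_{1n}=\Lam^n .
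\end{equation}
\end{lemma}
\begin{proof}
We have $U_{nj}(t)=\frac2\pi\int_0^\pi e^{2it\cos k}\sin nk\,\sin jk\,dk$. The first bound follows
from Plancherel's theorem in the variable $2\cos k$, since $\sin^2nk\le n\sin k$. Next, let
$f=\sin nk\sin jk/\sin k$. Integration by parts gives
$U_{nj}=(\pi it)^{-1}\int_0^\pi e^{2it\cos k}f'dk$. The function $f$ is a trigonometric polynomial
of degree less than $n+j$, bounded by $\min(n,j)$. Hence $\|f\|_{C^2}\le Cn^2j^2$, and van der
Corput's lemma gives the second bound. Finally, $i\hat U=(\xi-H_D)^{-1}$, and the first row of this
matrix is $(\Lam^n)_{n\ge1}$.
\end{proof}

Now let $\eta(t)$, $t\ge0$, be a bounded solution in $l^2(\N)$ of
\begin{equation}\label{eta}
 D\eta=H_D\eta+S(t).
\end{equation}
We measure the source and the local size of $\eta$ by
\[
 \sigma(t)=\sum_{n\ge1}n^2|S_n(t)|,\qquad E(t)=\sum_{n\ge1}n^{-4}|\eta_n(t)|.
\]
Functions on $[0,\infty)$ are extended by zero in convolutions. Put
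$k_\pm(t)=\langle t\rangle^{-3/2}\mathbf 1_{\pm t>0}$.

\begin{lemma}\label{rad}
Let $\sigma$ be bounded.

(i) There are bounded functions $G_\pm\in L^2(0,\infty)$, tending to zero at infinity, such that
$E\le G_\pm+Ck_\pm*\sigma$ for both signs. In particular, $\eta(t)\rightharpoonup0$ if
$\sigma\in L^3$.

(ii) $\|U(-t_2)\eta(t_2)-U(-t_1)\eta(t_1)\|\le C\|\sigma\|_{L^2(t_1,t_2)}$.

(iii) $U(-t)\eta(t)$ converges in $l^2$ if $\sigma\in L^2$. The same is true if $\sigma\in L^3$ and
$\|\eta(t)\|$ has a limit.
\end{lemma}
\begin{proof}
By (\ref{U}), each component of $U(-t)\eta(t)=\eta(0)+i\int_0^tU(-s)S(s)\,ds$ converges. So
$U(-t)\eta(t)$ has a weak limit $\Phi\in l^2$, and componentwise
\begin{equation}\label{duh}
 \eta(t)=U(t)\eta(0)+i\int_0^tU(t-s)S(s)\,ds=U(t)\Phi-i\int_t^\infty U(t-s)S(s)\,ds .
\end{equation}
Now (i) follows from (\ref{U}) and the weak convergence $U(t)\rightharpoonup0$. By the dual of the
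first bound in (\ref{U}), the left side of (ii) is at most
$\sum_n\sqrt{2n}\,\|S_n\|_{L^2(t_1,t_2)}$. This proves (ii) and the first part of (iii).

For the second part, consider
\[
 I(t)=\langle\eta(t)-U(t)\eta(0),\ \eta(t)-U(t)\Phi\rangle .
\]
By weak convergence, $I(t)\to\lim\|\eta\|^2-\|\Phi\|^2$. By (\ref{duh}) and (\ref{U}),
\[
 |I(t)|\le C\int_0^t\!\!\int_t^\infty\frac{\sigma(s)\sigma(s')}{\langle s'-s\rangle^{3/2}}\,ds'ds
 \le C\Big(\int_0^\infty\frac{\sigma(s)\,ds}{\langle t-s\rangle^{3/4}}\Big)^2 .
\]
The right side tends to zero, because $\sigma\in L^3$ and $\langle t\rangle^{-3/4}\in L^{3/2}$.
Hence $\|\eta(t)\|\to\|\Phi\|$, and the convergence is strong.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modulation equations}\label{modsec}

Given an amplitude $c(t)\in\C$ and a coupling $v(t)\neq0$, we write
\begin{equation}\label{split}
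 u_n(t)=c(t)\lam^n+\eta_n(t),\qquad\lam=\lam(v(t)),\quad\nu=\nu(v(t)).
\end{equation}
The operator $H_D$ maps $(\lam^n)$ to $(\nu\lam^n-\delta_{n1})$. Hence $\eta$ solves (\ref{eta}) with
\begin{equation}\label{source}
 S_n=(z-c)\delta_{n1}-\lam^n(D-\nu)c+ic\,\pa_t\lam^n .
\end{equation}
We will make three choices of $(c,v)$. The simplest, $c=z$ and $v=V$, gives the following criterion.

\begin{pro}\label{gain}
Let $r(t)^2\in J$ for all large $t$, where $J\subset[0,\infty)$ is a compact interval on which
$a\ne0$ and $|\ka|<1/2$. Suppose that, with $\lam$ and $\nu$ evaluated at $a(y)$,
\[
 q:=2\sum_{n\ge1}\ \sup_{y\in J}\ |\lam|^n\max\Big(1,\Big|1-\frac{2nya'(y)}{\nu}\Big|\Big)<1 .
\]
Then $\psi$ resolves.
\end{pro}
Here $ya'(y)$ is taken to be $0$ at $y=0$.
\begin{proof}
Shift time so that $r^2\in J$ for $t\ge0$. Take $c=z$, $v=V$. Then (\ref{sys}) gives
$(D-\nu)z=2\eta_1$. Write $\eta_1=(b_1+ib_2)z/r$ with real $b_1,b_2$. Then $\dot r=-2b_2$ and
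$r\dot\lam=4\lam ya'(y)b_2/\nu$, where $y=r^2$. Therefore
\[
 S_n=-2\lam^n\,\frac zr\,\Big[b_1+ib_2\Big(1-\frac{2nya'(y)}{\nu}\Big)\Big].
\]
At the zeros of $z$ we have instead $S_n=-2\lam^n\eta_1$. Since $|\Lam|\le1$, convolution with
$U_{1n}\mathbf 1_{t>0}$ has norm at most one in $L^2(0,T)$. So (\ref{U}) and Duhamel's formula give,
for every $T$,
\[
 \|\eta_1\|_{L^2(0,T)}\le\sqrt2\,\|\eta(0)\|+q\,\|\eta_1\|_{L^2(0,T)} .
\]
Thus $\eta_1\in L^2$, and $\sigma\le C|\eta_1|$ belongs to $L^2\cap L^\infty$. By Lemma \ref{rad},
$\eta(t)=U(t)\Phi+o(1)$. The conserved quantity $r^2+2\|u\|^2$ now equals
$\mu(r(t))+2\|\Phi\|^2+o(1)$. Hence $r(t)$ converges by (\ref{mass}), and Lemma \ref{red} applies.
\end{proof}

\begin{remark}\label{gainrem}
The hypotheses on $J$ are satisfied if (\ref{strong}) holds on $J$ and $\ve_1$ is small. Indeed,
then $|\lam|\le\ve_1$ and $|\lam ya'/\nu|=|\lam a\ka|\le\ve_1$, so that
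$q\le2\sum(1+2n)\ve_1^n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main} under condition (B)]
We may assume $a>0$. Let $\lam_0=\lam(a(0))$, so that $0<\lam\le\lam_0<1/3$. By concavity and
(\ref{lam}),
\[
 0\le ya'(y)\le a(y)-a(0)=\int_\lam^{\lam_0}\Big(l+\frac1l\Big)\frac{dl}{l}
 \le\nu\log\frac{\lam_0}\lam .
\]
In particular $0\le\ka<1/\nu<1/2$. Apply the inequality $2X-1\le e^X$ with $X=n\log(\lam_0/\lam)$.
It shows that the $n$th supremum in $q$ is at most $\lam_0^n$. Hence $q\le2\lam_0/(1-\lam_0)<1$ for
$J=[0,\|\psi\|^2]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strong coupling: proof of Theorem \ref{window}}\label{strsec}

In this section all constants $C$ are absolute. Shift time so that $r\le2\rho$ for $t\ge0$, and let
\[
 \mathcal Z=\{t\ge0:\ r(t)\le2\ve_1\rho\}.
\]
By Proposition \ref{gain} and Remark \ref{gainrem}, it suffices to prove that $\mathcal Z$ is bounded.

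\medskip\noindent{\it Step 1: the source.}
Choose a smooth function $0\le\chi(r)\le1$ with $\chi=0$ for $r\le\ve_1\rho$, $\chi=1$ for
$r\ge2\ve_1\rho$, and $|r\chi'|\le C$. Take $c=\chi(r)z$ and $v=V$ in (\ref{split}); the value of
$\lam$ is irrelevant where $\chi=0$. Then
\[
 S_n=(1-\chi)z\,\delta_{n1}-\chi\lam^nB+iz\,\pa_t(\chi\lam^n),\qquad
 B=(D-\nu)z=2\eta_1-2(1-\chi)\lam z .
\]
For $r\ge\ve_1\rho$ we have $|\dot r|\le|B|$, and (\ref{strong}) gives
\begin{equation}\label{dlam}
 |\lam|\le\ve_1,\qquad r\,|d\lam/dr|=2|\lam a\ka|\le2\ve_1 .
\end{equation}
So the last two terms of $S_n$ are bounded by $Cn\ve_1^n|B|$. Consequently
\[
 \sigma\le C\ve_1(E+\rho\,\mathbf 1_{\mathcal Z}).
\]

\noindent{\it Step 2: two-sided bound.}
Insert this in Lemma \ref{rad}(i) and iterate. Since $E$ is bounded and $k_\pm*k_\pm\le Ck_\pm$, the
iteration converges for small $\ve_1$. We obtain
\begin{equation}\label{two}
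 E\le G+C\ve_1\rho\,\min(k_+*\mathbf 1_{\mathcal Z},\ k_-*\mathbf 1_{\mathcal Z}),
\end{equation}
where $G\in L^2$ and $G(t)\to0$. In particular, $E\le C\ve_1\rho$ at all large times.

Let $(t_1,t_2)$ be a component of the complement of $\mathcal Z$, with $t_1,t_2\in\mathcal Z$. On this
interval the two convolutions are bounded by $C(t-t_1)^{-1/2}$ and $C(t_2-t)^{-1/2}$. Their
minimum is therefore at most $C(t_2-t_1)^{-1/2}$. Hence, if $t_1$ is large,
\begin{equation}\label{exc}
 \int_{t_1}^{t_2}E^2dt\le C\ve_1^2\rho^2,
\end{equation}
whatever the length of the interval.

\medskip\noindent{\it Step 3: drift of the amplitude.}
On $[t_1,t_2]$ we have $c=z$. Let $e=\psi_r/\|\psi_r\|$, the normalized eigenvector of $H+V\delta$
with eigenvalue $\nu$, and let $\gamma=\sum_x\phi(x,t)e(x,t)$. Since $e$ is real and orthogonal to
$\dot e$,
\[
 \gamma=\frac zr\sqrt{\mu(r)}+2\sum_{n\ge1}\eta_ne_n,\qquad
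 \dot\gamma=i\nu\gamma+2\sum_{n\ge1}\eta_n\dot e_n .
\]
By (\ref{dlam}), $|\dot\lam|\le4\ve_1|\eta_1|/r\le2E/\rho$. Thus
\[
 \big||\gamma|-\sqrt{\mu(r)}\big|\le CE,\qquad\big|\pa_t|\gamma|\big|\le CE^2/\rho .
\]
Also $r\le\sqrt{\mu(r)}\le2r$ and $r(t_1)=2\ve_1\rho$. Now (\ref{two}) and (\ref{exc}) give
$r\le C\ve_1\rho<\rho/2$ on $[t_1,t_2]$, if $\ve_1$ is small and $t_1$ is large.

If $\mathcal Z$ were unbounded, every large time would lie in $\mathcal Z$ or in such an interval.
Then $\limsup r\le\rho/2$, a contradiction. Theorem \ref{window} is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Time decay for the transversal dynamics}\label{trsec}

We turn to bounded, possibly vanishing, coupling. In this section and the next we assume that
$z(0)\neq0$, that $r(t)\le R$ for $t\ge0$, and that
\begin{equation}\label{weak}
 0<a(y)\le K,\qquad0\le ya'(y)\le\ve\,a(y),\qquad0<y\le R^2 .
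\end{equation}
The constants $C$, and those implied by $\lesssim$, depend only on $K$. The number $\ve$ is small
in terms of $K$.

The function $V(t)$ may vanish and vary rapidly, so it cannot serve as $v$. We construct a slowly
varying substitute on $[0,T]$, where $0<T\le\infty$. The function
\[
 \Theta(l)=-\int_l^R\frac{dl'}{l'a(l'^2)^2}
\]
is an increasing bijection of $(0,R]$ onto $(-\infty,0]$. Set $\Theta(0)=-\infty$, and define
$\ti r$, $\ti v$ and a new time $\tau$ by
\begin{equation}\label{env}
 \Theta(\ti r(t))=\max_{0\le s\le T}\Big[\Theta(r(s))-\frac{|t-s|}2\Big],\qquad
 \ti v=a(\ti r^2),\qquad\tau(t)=\int_0^t\ti v^2ds .
\end{equation}
Then $r\le\ti r\le R$, $\ti r>0$, and $|\pa_\tau\log\ti r|=|\pa_t\Theta(\ti r)|\le1/2$. If $s$ is a
maximizer in (\ref{env}), then $\ti r(s)=r(s)$, and $\Theta(\ti r)$ is affine with slope $\pm1/2$
between $s$ and $t$. It follows that
\[
 \ti r=z^*,\qquad\text{where}\quad f^*(t):=\sup_{0\le s\le T}e^{-|\tau(t)-\tau(s)|/2}|f(s)| .
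\]
We now fix the parameters in (\ref{split}) by the modulation equations
\begin{equation}\label{mod}
 \pa_\tau v=\ti v-v,\quad v(0)=\ti v(0);\qquad
 \dot c=i\nu(v)c+v^2(z-c),\quad c(0)=z(0).
\end{equation}
Clearly $0<v\le K$. Put
\[
 \zeta=z-c,\qquad h=(V-v)z,\qquad\ell=v^{-2},\qquad Y=v\,\zeta^* .
\]
Here $\ell\ge K^{-2}$ is the local relaxation time, and $Y$ is our majorant of the transversal
component. The source (\ref{source}) becomes
\begin{equation}\label{source2}
 S_n=\zeta\,\delta_{n1}+iv^2\zeta\lam^n+ic\dot v\,\pa_v\lam^n .
\end{equation}

\begin{theorem}\label{decay}
There is $\ve(K)\in(0,1/12]$ such that, if (\ref{weak}) holds with $\ve=\ve(K)$, the majorant
constructed with $T=\infty$ satisfies $\int_0^\infty Y^2dt<\infty$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of transversal decay}\label{prsec}

For two times $t,t'$ we abbreviate $d=|\tau(t)-\tau(t')|$. Note that $f^*(t')\le e^{d/2}f^*(t)$.

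\subsection{Bounds for the nonlinear terms}

\begin{lemma}\label{nonlin}
On $[0,T]$,
\begin{gather}
 |v-\ti v|=|\pa_\tau v|\lesssim\ve v,\qquad|\dot\ell|\lesssim\ve,\qquad
 |c|+\zeta^*\lesssim\ti r,\label{slow}\\
 |h|+v^{-2}|c\dot v|\lesssim\ve Y .\label{h}
\end{gather}
\end{lemma}
\begin{proof}
By (\ref{weak}), $|\pa_\tau\log\ti v|\le\ve$. Regarding all functions as functions of $\tau$, we have
\begin{equation}\label{vv}
 v(\tau)-\ti v(\tau)=e^{-\tau}(\ti v(0)-\ti v(\tau))
 +\int_0^\tau e^{\tau'-\tau}(\ti v(\tau')-\ti v(\tau))\,d\tau' .
\end{equation}
This gives the first two bounds in (\ref{slow}). In the time $\tau$, the damping rate in the
equation for $c$ is $v^2/\ti v^2\in[3/4,2]$. Since $r(t')\le e^{d/2}\ti r(t)$, we get
$|c|\lesssim\ti r$. As $\ti r^*=\ti r$, also $\zeta^*\lesssim\ti r$.

Next, $|\pa_\tau|c||\le2|\zeta|$ and $|r-|c||\le|\zeta|$. Hence
$|r(t')-r(t)|\lesssim e^{d/2}\zeta^*(t)$. Multiply by $e^{-d/2}$ and take the supremum over $t'$. We
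obtain
\begin{equation}\label{rr}
 0\le\ti r-r\lesssim\zeta^*,\qquad\text{and then}\qquad
 |\ti r(t')-\ti r(t)|\lesssim e^{d/2}\zeta^*(t).
\end{equation}
For $X=\ti r(t')/\ti r(t)$ we have $|\log X|\le(1+|\log X|)|X-1|\le(1+d)|X-1|$. So (\ref{weak}) and
(\ref{rr}) imply
\[
 \ti r(t)\,|\ti v(t')-\ti v(t)|\lesssim\ve(1+d)e^{(1/2+\ve)d}\,Y(t).
\]
By (\ref{vv}), $\ti r|v-\ti v|\lesssim\ve Y$. This bounds both $v^{-2}|c\dot v|$ and $|(v-\ti v)z|$.
Finally,
\[
 0\le(\ti v-V)r\le2\ve\ti v\,r\log(\ti r/r)\le2\ve\ti v(\ti r-r)\lesssim\ve Y .\qedhere
\]
\end{proof}

By (\ref{slow}), $|t-t'|\le\ell(t)$ implies $d\lesssim1$. Therefore
\begin{equation}\label{loc}
 Y(t)\lesssim Y(t')\lesssim Y(t)\qquad\text{for }\ |t-t'|\le\ell(t).
\end{equation}

\subsection{Frozen equation}

For a constant $v\in(0,K]$ introduce the symbols
\begin{equation}\label{symb}
 P_v=1+2\sum_{n\ge1}\lam^n\Lam^n=\frac{m-v}{\xi-\nu},\qquad
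 A_v=m-v-iv^2P_v,\qquad Q_v=\frac1{A_v}.
\end{equation}
Since $A_v=P_v\,(\xi-\nu-iv^2)$ and $m^2-v^2=\xi^2-\nu^2$, we have
\begin{equation}\label{Q}
 Q_v=\frac{m+v}{(\xi+\nu)(\xi-\nu-iv^2)} .
\end{equation}
There is no pole at $\xi=-\nu$, because $m(-\nu)=-v$. Put
\[
 k_v(t)=\frac{v}{\sqrt t\,(1+v^2t)},\qquad t>0 .
\]
This function decreases, has integral $\pi$, and satisfies $k_v(t/2)\le3k_v(t)$. Splitting a
convolution at $t/2$, we find
\begin{equation}\label{conv}
 k_v*k_w\lesssim k_v+k_w .
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{ker}
For $0<v\le K$ and $t>0$,
\begin{gather}
 v|(P_v-1)^\vee|+v^2|\pa_v\check P_v|+v|\check Q_v|\lesssim k_v(t),\label{ker1}\\
 \big|\big(Q_v\sqrt{1-\Lam^2}\big)^\vee\big|\lesssim\langle t\rangle^{-3/4}(1+v^2t)^{-1/2}.
 \label{ker2}
\end{gather}
\end{lemma}

For a family of symbols $M_v$, write $\Op(M_v)f(t)=\int_0^t\check M_{v(s)}(t-s)f(s)\,ds$. Terms of
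the symbol which are constant in $\xi$ act by multiplication, and $\xi$ acts as $D$ on functions
vanishing at $t=0$.

Let $g(t)=(U(t)\eta(0))_1$ for $t>0$. From (\ref{sys}), (\ref{mod}) and $\nu=2\lam+v$ we get
\[
 D\zeta-v\zeta-iv^2\zeta=2\eta_1+h,\qquad\zeta(0)=0 .
\]
On the other hand, Duhamel's formula, (\ref{U}) and (\ref{source2}) give
\[
 2\eta_1=2g+2\check\Lam*\zeta+i\Op(P_v-1)(v^2\zeta)+i\Op(\pa_vP_v)(c\dot v).
\]
Since $m=\xi-2\Lam$, these two identities combine into
\[
 \Op(A_v)\zeta=2g+h+i\Op(\pa_vP_v)(c\dot v).
\]
Convolving with $\check Q_w$, for any constant $w\in(0,K]$, we arrive at the frozen form
\begin{equation}\label{frozen}
 \zeta=\check Q_w*(2g+h)+\Op\big(Q_w(A_w-A_v)\big)\zeta+i\Op(Q_w\pa_vP_v)(c\dot v).
\end{equation}

\subsection{Proof of Theorem \ref{decay}}

First let $T<\infty$. Let $\mathcal N$ be the integral operator on $[0,T]$ with the symmetric kernel
\[
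 N(t,s)=\frac{L^{1/4}}{(L+|t-s|)^{5/4}},\qquad L=\ell(t)+\ell(s).
\]
This kernel is bounded by a constant times the sum of $\ell(t)^{1/4}(\ell(t)+|t-s|)^{-5/4}$ and its
transpose. The first of these two operators is dominated by the Hardy--Littlewood maximal
function. Hence
\begin{equation}\label{NL2}
 \|\mathcal Nf\|_{L^2(0,T)}\lesssim\|f\|_{L^2(0,T)} .
\end{equation}
By (\ref{slow}), $|\log(\ell(t')/\ell(t))|\lesssim\ve d$ and $|t-t'|\lesssim de^{C\ve d}\ell(t')$.
So, for small $\ve$,
\begin{equation}\label{Nslow}
 N(t',s)\lesssim e^{d/4}N(t,s).
\end{equation}

\noindent{\it Estimation of the error terms.}
We use (\ref{frozen}) at time $t$ with $w=v(t)$. By (\ref{h}), (\ref{conv}), (\ref{ker1}) and
$|\zeta|\le Y/v$,
\begin{gather}
 w|\zeta(t)|\lesssim w|\check Q_w*g(t)|+\int_0^t\Gamma(t,s)Y(s)\,ds,\label{Gam}\\
 \Gamma=\ve(k_w+k_v)+\frac wv\big|\big(Q_w(A_w-A_v)\big)^\vee\big|.\nonumber
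\end{gather}
Here $v=v(s)$, and the kernels are evaluated at $t-s$.

Suppose that $t-s\le\ell(t)/\sqrt\ve$. Since $|\dot\ell|\lesssim\ve$, we have
$|v-w|\lesssim\sqrt\ve\,w$. Integrating $\pa_vA_v=-1-2ivP_v-iv^2\pa_vP_v$ from $v$ to $w$ and using
(\ref{conv}), (\ref{ker1}), we get $\Gamma\lesssim\sqrt\ve\,k_w$. By (\ref{loc}), the range
$t-s\le\ell(t)$ contributes at most $C\sqrt\ve\,Y(t)$ to the integral. In the rest of the range,
$k_w\lesssim N$.

Suppose that $t-s\ge\ell(t)/\sqrt\ve$. Then $L\lesssim\sqrt\ve\,(t-s)$. We use the identity
$A_w-A_v=v-w+i(v^2P_v-w^2P_w)$ and the bound $k_v(t)\le v^{-1}t^{-3/2}$ to obtain
\[
 \Gamma\lesssim\Big(1+\frac wv\Big)k_w+k_v\lesssim\frac{L^{1/2}}{(t-s)^{3/2}}
 \lesssim\ve^{1/8}N .
\]
Altogether,
\begin{equation}\label{err}
 \int_0^t\Gamma(t,s)Y(s)\,ds\lesssim\sqrt\ve\,Y(t)+\ve^{1/8}\mathcal NY(t).
\end{equation}

\noindent{\it Estimation of the incoming wave.}
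By (\ref{U}), $i\hat g=\Lam f(\Lam)$, where $f(\Lam)=\sum_{n\ge1}\eta_n(0)\Lam^{n-1}$. Define $g_1$
by $\hat g=\sqrt{1-\Lam^2}\,\hat g_1$. As $\xi$ runs over $\R-i0$, the point $\Lam$ runs over
$[-1,1]$ and half of the unit circle, and $|d\xi|=|1-\Lam^2||\Lam|^{-2}|d\Lam|$. The Fej\'er--Riesz
inequality \cite{D} states that $\int_{-1}^1|f|^2\le\frac12\int_{|\Lam|=1}|f|^2|d\Lam|$. Hence
\begin{equation}\label{g1}
 \int_\R|\hat g_1|^2d\xi\le3\pi\|\eta(0)\|^2 .
\end{equation}
In the lower half-plane the function $\sqrt{1-\Lam^2}$ is bounded and has positive real part, so it
is outer. Therefore $\hat g_1$ belongs to the Hardy space $H^2$, that is, $g_1$ is supported in
$t\ge0$. We apply (\ref{ker2}), with the Cauchy--Schwarz inequality for $t-s\le\ell(t)$, and with
the bound $(t-s)^{-5/4}\lesssim N(t,s)$ for $t-s\ge\ell(t)$. This gives
\begin{equation}\label{inc}
 w|\check Q_w*g(t)|\lesssim v(t)\|g_1\|_{L^2(t-\ell(t),t)}+\mathcal N|g_1|(t).
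\end{equation}

\noindent{\it Estimation of the majorant.}
Combine (\ref{Gam}), (\ref{err}) and (\ref{inc}) at a time $t'$. Multiply by $e^{-d/2}v(t)/v(t')$
and take the supremum over $t'$. Using (\ref{Nslow}), $v(t)/v(t')\le e^{C\ve d}$ and
$e^{-d/2}\zeta^*(t')\le\zeta^*(t)$, we find
\[
 Y(t)\lesssim\sqrt\ve\,Y(t)+\mathcal N\big(\ve^{1/8}Y+|g_1|\big)(t)
 +v(t)\Big(\int_0^Te^{-|\tau(t)-\tau(s)|}|g_1(s)|^2ds\Big)^{1/2}.
\]
Since $v^2dt\le2\,d\tau$, the last term has $L^2$ norm at most $2\|g_1\|_{L^2}$. The function $Y$ is
bounded and $T<\infty$. So for small $\ve$ the terms with $Y$ can be absorbed by (\ref{NL2}), and
(\ref{g1}) yields
\[
 \|Y\|_{L^2(0,T)}\lesssim\|\eta(0)\| .
\]
The right side is bounded uniformly in $T$, because $v(0)\ge a(r(0)^2)>0$.

It remains to let $T\to\infty$. A maximizer in (\ref{env}) satisfies $|t-s|\le t-2\Theta(r(0))$.
Hence, on any fixed interval and for large $T$, the functions $\ti r,\tau,v,c,\zeta$ coincide with
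those for $T=\infty$. The majorant for $T=\infty$ is thus at most the lower limit of the majorants
for finite $T$. Fatou's lemma completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soliton asymptotics}\label{assec}

\begin{pro}\label{bounded}
Let (\ref{weak}) hold with $\ve=\ve(K)$, and let $r(t)\le R$ for all large $t$. Then $\psi$ resolves.
\end{pro}
\begin{proof}
If $z(t)=0$ for all large $t$, then $\psi$ is eventually a free wave. Otherwise we shift time so that
the assumptions of \S\ref{trsec} hold, and take $T=\infty$. Constants may now depend on $a$ and $R$.
By Theorem \ref{decay} and (\ref{loc}), $Y\in L^2\cap L^\infty$ and $Y(t)\to0$.

Condition (\ref{weak}) and (\ref{slow}) give $v^{-1}\le C\ti r^{-2\ve}$ and $Y\le C\ti r$. Since
$1-\lam$ is comparable to $v$, it follows from (\ref{source2}) and Lemma \ref{nonlin} that
\begin{equation}\label{fin}
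 \sum_{n\ge1}|c\lam^n|^2\le C\ti r^{2-2\ve},\qquad\sigma\le Cv^{-2}Y\le CY^{1-4\ve}.
\end{equation}
Thus $\eta$ is bounded in $l^2$, and $\sigma\in L^3\cap L^\infty$ because $\ve\le1/12$. By Lemma
\ref{rad}(i), $\eta(t)\rightharpoonup0$.

Fix $r_1>0$ and consider the times at which $r(t)\ge r_1$. There $v$ is bounded below. So
$\sigma\le CY$, $\zeta\to0$ and $V-v=h/z\to0$. Consequently, along these times,
\begin{equation}\label{bal}
 u=e^{i\arg z}\psi_{r(t)}+\eta+o(1),\qquad
 \mu(r(t))+2\|\eta(t)\|^2=\text{const}+o(1).
\end{equation}

We claim that $r(t)$ converges. If not, there are $0<r_1<r_2$ and intervals $[t_j,t_j']$ with
$t_j\to\infty$, on which $r\ge r_1$, and such that $r(t_j)=r_1$, $r(t_j')=r_2$. By Lemma \ref{rad}(ii),
\[
 \big|\|\eta(t_j')\|-\|\eta(t_j)\|\big|\le C\|Y\|_{L^2(t_j,\infty)}\to0 .
\]
Then (\ref{bal}) gives $\mu(r_1)=\mu(r_2)$, contrary to (\ref{mass}). So $r(t)\to\rho$.

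If $\rho>0$, then $\sigma\in L^2$, and we conclude by Lemma \ref{rad}(iii), (\ref{bal}) and Lemma
\ref{red}. If $\rho=0$, then $\ti r\to0$ by (\ref{env}), and $\|u-\eta\|\to0$ by (\ref{fin}). By
conservation of mass, $\|\eta(t)\|$ has a limit. Now the second part of Lemma \ref{rad}(iii) gives
$u=U(t)\Phi+o(1)$, and Lemma \ref{red} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under condition (A)]
We may assume $a>0$; then $a$ is nondecreasing. Put $K=2/\ve_1$, and choose $0<\ve_0\le\ve_1$ so that
\[
 \ve_0\sqrt{K^2+4}\le\ve(K),\qquad4\ve_0\log(2/\ve_1)\le\arsinh2\ve_1-\arsinh\ve_1 .
\]
Let $\rho=\limsup r(t)$. There are three cases.

If $a(4\rho^2)<K$, choose $R>\rho$ with $a(R^2)\le K$. Then Proposition \ref{bounded} applies.

If $a(4\rho^2)\ge K$ and $\rho>0$, then (\ref{arsinh}) gives $a(\ve_1^2\rho^2)\ge1/\ve_1$. So
Theorem \ref{window} applies.

If $a(0)\ge K$ and $\rho=0$, then (\ref{strong}) holds everywhere, and Proposition \ref{gain} applies
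by Remark \ref{gainrem}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-frequency solutions: proof of Theorem \ref{counter}}\label{twosec}

Fix $\rho>0$, and write $a=a(\rho^2)$, $\beta=\rho^2a'(\rho^2)$, $\nu=\nu(a)$. By symmetry we may
assume $a>0$. For $\Om\in(0,\nu-2)\cup(\nu+2,\infty)$ put
\[
 \Sigma(\Om)=\frac1{m(\nu+\Om)-a}+\frac1{m(\nu-\Om)-a},
\]
and extend $\Sigma$ to $\Om=\nu\pm2$ by continuity. The function $1/(m(\xi)-a)$ is the $(0,0)$ entry
of $(\xi-H-a\delta)^{-1}$. The corresponding spectral measure consists of an atom at $\nu$ and a
nonzero positive measure $\varrho$ on $[-2,2]$. The atom cancels in $\Sigma$, so
\[
 \Sigma(\Om)=\int_{-2}^2\frac{2(\nu-\xi)}{(\nu-\xi)^2-\Om^2}\,d\varrho(\xi).
\]
Hence $\Sigma'>0$ on both intervals, $\Sigma>0$ on the first, $\Sigma<0$ on the second, and
$\Sigma(\infty)=0$. In particular, $\Sigma$ is injective.

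\begin{lemma}\label{bif}
Suppose that $\beta\Sigma(\Om_0)=1$ and $|\nu+k\Om_0|>2$ for all $k\in\Z$. Then the conclusion of
Theorem \ref{counter} holds.
\end{lemma}
\begin{proof}
We look for solutions of the form
\[
 \phi(x,t)=\sum_{k\in\Z}Z_k\,\Lam(\nu+k\Om)^{|x|}e^{i(\nu+k\Om)t},\qquad Z_k\in\R,
\]
with $\Om$ near $\Om_0$. They are exponentially localized. For $Z(\varphi)=\sum Z_ke^{ik\varphi}$ the
equation becomes
\[
 \mathcal F(\Om,Z):=m(\nu-i\Om\pa_\varphi)Z-F(Z)=0 .
\]
We regard $\mathcal F$ as a map from the Sobolev space $H^1$ on the circle to $L^2$, both restricted
to functions with real Fourier coefficients. It vanishes at $Z=\rho$ for all $\Om$, and
$\mathcal F_\Om$, $\mathcal F_Z$, $\mathcal F_{\Om Z}$ are continuous near $(\Om_0,\rho)$. The
Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR} then states the following. If the kernel of
$\mathcal F_Z(\Om_0,\rho)$ is spanned by $X\neq0$, and its range has codimension one and does not
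contain $\mathcal F_{\Om Z}X$, then $\mathcal F$ has zeros
$(\Om_0+o(1),\ \rho+\alpha X+o(\alpha))$ for real $\alpha\to0$.

The operator $\mathcal F_Z(\Om,\rho)$ differs from $-i\Om\pa_\varphi$ by an operator bounded in
$L^2$, so it is Fredholm of index zero. On the mode $0$ it equals $-2\beta\neq0$. On the pair of
modes $\pm k$, $k\ge1$, it is the symmetric matrix
\[
 \begin{pmatrix}d_+-\beta&-\beta\\-\beta&d_--\beta\end{pmatrix},\qquad
 d_\pm=m(\nu\pm k\Om)-a\ne0,
\]
with determinant $d_+d_-(1-\beta\Sigma(k\Om))$. At $\Om=\Om_0$ this vanishes only for $k=1$, and the
kernel is spanned by $X=e^{i\varphi}/d_++e^{-i\varphi}/d_-$. The zero of the determinant is simple,
since $\Sigma'>0$. For a symmetric $2\times2$ matrix of rank one, this means that
$\langle\mathcal F_{\Om Z}X,X\rangle\ne0$. So the theorem applies.

The modulus $|Z|=\rho+\alpha\beta^{-1}\cos\varphi+o(\alpha)$ is nonconstant for small $\alpha\ne0$.
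By (\ref{sys}), $\pa_tr^2=-4\operatorname{Im}(\bar zu_1)$, and $\operatorname{Im}(\bar zu_1)$
vanishes on every solitary wave. Local attraction would thus force the periodic function $\pa_tr^2$
to tend to zero, which is impossible.
\end{proof}

\noindent{\it Case (i).} Choose $\rho$ with $\ka(\rho^2)\le-1$, so that $-1/(a\nu)\le1/\beta<0$.
Since $m(2\nu+2)=2\sqrt{\nu^2+2\nu}>2a+2$ and $2\nu>a+2$,
\[
 \Sigma(\nu+2)<\frac1{a+2}-\frac1a<-\frac1{a\nu}.
\]
Hence $\Sigma(\Om_0)=1/\beta$ for some $\Om_0>\nu+2$. Then all the numbers $\nu+k\Om_0$ lie outside
$[-2,2]$, and Lemma \ref{bif} applies.

\medskip\noindent{\it Case (ii).} Here $a/\beta=2/(p-1)$, and $\nu$ takes all values in $(2,\infty)$
as $\rho$ varies. The function
\[
 a\Sigma(\nu-2)=\Big(2\sqrt{\frac{\nu}{\nu+2}}-1\Big)^{-1}-1
\]
decreases strictly to zero as $\nu\to\infty$, and equals $(\sqrt3-1)/2$ at $\nu=6$. For
$p>3+2\sqrt3$ it therefore equals $2/(p-1)$ at some $\nu_*>6$. Note that $(\nu_*+2)/2<\nu_*-2$. By
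continuity and the monotonicity of $\Sigma$, for $\nu$ slightly less than $\nu_*$,
\[
 \Sigma\big((\nu+2)/2\big)<1/\beta<\Sigma(\nu-2).
\]
So $\beta\Sigma(\Om_0)=1$ for some $\Om_0>0$ with $\nu-\Om_0>2$ and $\nu-2\Om_0<-2$. Lemma \ref{bif}
applies again, and Theorem \ref{counter} is proved.\qed

\begin{remark}\label{half}
As $p\downarrow3+2\sqrt3$, the value of $\ka$ at the amplitude just chosen tends to
$(1+\sqrt3)/6<1/2$. The hypotheses of Lemma \ref{bif} involve only $a$ and $a'$ at that amplitude.
Flattening $a$ away from it, we obtain a force with $a>0$ and $0\le\ka\le1/2$ for which global
attraction fails.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{The resolvent kernels}

Here we prove Lemma \ref{ker}. Let $M$ be one of the four symbols
\[
 P_v-1,\qquad v\,\pa_vP_v,\qquad Q_v,\qquad Q_v\sqrt{1-\Lam^2}.
\]
Each vanishes at infinity and is holomorphic in $\C\setminus[-2,2]$, except for a simple pole of the
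last two at $\xi_0=\nu+iv^2$. Hence, for $t>0$,
\[
 \check M(t)=\frac1{2\pi}\oint e^{i\xi t}M(\xi)\,d\xi ,
\]
where the contour is a large circle depending only on $K$. On this circle $M$ is bounded uniformly
in $v$. Thus $|\check M(t)|\lesssim1$ for $t\le1$, which is sufficient there.

Let $t\ge1$. We shrink the contour to the segment $[-2,2]$. Since $|m(\xi_0)|\lesssim v$ and
$1-\Lam^2=m\Lam$, the pole contributes $O(ve^{-v^2t})$ for the third symbol and
$O(v^{3/2}e^{-v^2t})$ for the fourth. These terms obey the required bounds.

It remains to integrate $e^{i\xi t}[M](\xi)$ over $[-2,2]$, where $[M]$ is the jump across the
segment. The boundary values of $m$ differ by sign. So, by (\ref{symb}) and (\ref{Q}), the jumps of
the first three symbols are, up to sign,
\[
 \frac{2m}{\xi-\nu},\qquad\frac{2v^2m}{\nu(\xi-\nu)^2},\qquad\frac{2m}{(\xi+\nu)(\xi-\xi_0)} .
\]
All four jumps continue holomorphically to the half-strip $|\operatorname{Re}\xi|<2$,
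$\operatorname{Im}\xi>0$, with polynomial growth. The closure of this half-strip contains none of the
points $\pm\nu$, $\xi_0$. We may therefore replace the segment by the rays $\xi=\pm2+i\alpha$,
$\alpha>0$. The part $\alpha\ge1$ contributes $O(e^{-t})$, uniformly in $v$.

Let $\alpha\le1$. Since $\nu-2$ is comparable to $v^2$, on both rays and both branches we have
\[
 |m|\lesssim\sqrt\alpha,\qquad|\Lam|\lesssim1,\qquad|\xi-\nu|\gtrsim v^2+\alpha,\qquad
 |(\xi+\nu)(\xi-\xi_0)|\gtrsim v^2+\alpha .
\]
For the first three symbols the contribution is thus bounded by a constant times
\[
 \int_0^\infty\frac{e^{-\alpha t}\sqrt\alpha}{v^2+\alpha}\,d\alpha
 \lesssim\min(t^{-1/2},v^{-2}t^{-3/2}),
\]
which gives (\ref{ker1}). For the fourth symbol we estimate each branch separately by (\ref{Q}), and
obtain
\[
 \int_0^\infty\frac{e^{-\alpha t}\alpha^{1/4}}{\sqrt{v^2+\alpha}}\,d\alpha
 \lesssim\min(t^{-3/4},v^{-1}t^{-5/4}).
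\]
This gives (\ref{ker2}).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
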